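\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}

\newtheorem{tm}{Theorem}[section]
\newtheorem{proposition}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[tm]{Remark}

\title{Torsion of quadratic $\Q$-curves via the Tate curve at $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Le Fourn and Najman's classification of the torsion
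groups of $\Q$-curves over quadratic fields. The proof also lists all such
curves with a point of order $14$ or $15$.
\end{abstract}
\maketitle

\section{Introduction}

The torsion groups of elliptic curves over $\Q$ were classified by Mazur
\cite{mazur}, and those over quadratic fields by Kenku and Momose \cite{km} and
Kamienny \cite{kam}. It is natural to ask which of these groups survive in a
special class of curves. Najman \cite{najman} answered this for base changes
from $\Q$. A larger class is that of \emph{$\Q$-curves}, the elliptic curves
whose Galois conjugates all lie in one $\Qbar$-isogeny class.

After partial results of Sairaiji and Yamauchi \cite{ST}, the torsion groups of
$\Q$-curves over quadratic fields were found by Le Fourn and Najman \cite{LN}.
Fields of odd prime degree have since been treated by Cremona and Najman
\cite{CN} and by Novak \cite{novak}.

In this paper we give a new proof of the quadratic classification. Write
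$\cC_n$ for the cyclic group of order $n$.

\begin{tm}\label{maintm}
The torsion group of a $\Q$-curve over a quadratic field is one of
\begin{align*}
&\cC_n, \text{ where } 1\leq n \leq 18,\ n\neq 11,17,\\
&\cC_2 \times \cC_{2n}, \text{ where } 1\leq n\leq 6,\\
&\cC_3 \times \cC_{3n}, \text{ where } n=1,2,\\
&\cC_4 \times \cC_{4}.
\end{align*}
Each of these groups other than $\cC_{14}$ and $\cC_{15}$ occurs for infinitely
many $\Q$-curves. The group $\cC_{14}$ occurs for exactly one, which is defined
over $\Q(\sqrt{-7})$. The group $\cC_{15}$ occurs for exactly two, namely
\textup{50b1} over $\Q(\sqrt5)$ and \textup{50b2} over $\Q(\sqrt{-15})$.
\end{tm}

\begin{remark}
With ``finitely many'' in place of the two exact counts, this is
\cite[Theorem 1.1]{LN}. We count curves as in that paper (see
Definition~\ref{def:count}), and we allow complex multiplication. The three
curves were already known: they are the exceptional curves over quadratic fields
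of \cite{KN,exc}.
\end{remark}

As in \cite{LN}, earlier results reduce the theorem to the study of points of
order $N=11$, $14$ and $15$. Le Fourn and Najman then separate cases according
to $N$, to whether $j(E)$ is rational, and to the degree of the isogeny between
$E$ and its conjugate. They use the theory of central $\Q$-curves, the results
of \cite{ST} and \cite{lf}, Momose's work on $X_0^+(n)$, the classifications of
torsion for CM curves and for integral $j$-invariants, the finiteness of
quadratic points on several curves $X_0(n)$ (which rests on Faltings' theorem),
a formal immersion argument and Runge's method.

We need none of these. One argument at the prime $2$ shows, for all three values
of $N$, that a quadratic $\Q$-curve with a point of order $N$ gives a point of
order $2$ on the elliptic curve $X_0(N)$. Up to isogeny, the curve and its
conjugate are $2$-adic Tate curves, with parameters $t$ and $u$, say. Since
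$X_1(N)(\Q)$ consists of cusps, $t$ and $u$ are inverse to each other in the
formal group of $X_0(N)$. Since the two curves are isogenous, $u/t$ is then a
root of unity, and it turns out to be $1$.

The idea of forcing a point to reduce to a cusp at a small prime, moving that
cusp to $\infty$ and adding up conjugates comes from Mazur \cite{mazur2} and
Kamienny \cite{kam}, and a version of it appears in \cite[Appendix A]{LN}. The
study of the formal group of $X_0(N)$ in the parameter $q$ goes back to Honda
\cite{honda}. What we add is the comparison of the two Tate parameters, which
removes the need to know the degree of the isogeny in advance.

\section{Definitions and known results}\label{sec:known}

All number fields are taken inside $\Qbar$, and we fix an embedding
$\Qbar\subset\Qbar_2$. The letter $K$ denotes a quadratic field and $\sigma$ its
nontrivial automorphism.

\begin{definition}\label{def:count}
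To count elliptic curves over quadratic fields is to count pairs $(E,K)$, where
$(E,K)$ and $(E',K)$ are identified if $E'$ is $K$-isomorphic to $E$ or to
$E^\sigma$.
\end{definition}

The next three theorems are also the starting point of \cite{LN}.

\begin{tm}[\cite{kam,km}]\label{tm:kkm}
The torsion group of an elliptic curve over a quadratic field is $\cC_{11}$ or
one of the groups listed in Theorem~\ref{maintm}. In particular, its order is at
most $24$.
\end{tm}

\begin{tm}[{\cite[Theorem 2]{najman}}]\label{tm:bc}
Each group listed in Theorem~\ref{maintm}, other than $\cC_{13}$, $\cC_{14}$,
$\cC_{15}$ and $\cC_{18}$, is the torsion group over a quadratic field of
infinitely many elliptic curves defined over $\Q$. The curves with Cremona
labels \textup{50b1} and \textup{50b2} have torsion $\cC_{15}$ over $\Q(\sqrt5)$
and $\Q(\sqrt{-15})$, respectively.
\end{tm}

\begin{tm}[{\cite[Section 4]{bbdn}}]\label{tm:bbdn}
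An elliptic curve over a quadratic field with a point of order $13$ or $18$ is a
$\Q$-curve.
\end{tm}

The genus $2$ curves $X_1(13)$ and $X_1(18)$ have infinitely many quadratic
points, so $\cC_{13}$ and $\cC_{18}$ also occur for infinitely many $\Q$-curves.
Theorem~\ref{maintm} is thus reduced to its assertions about $\cC_{11}$,
$\cC_{15}$ and $\cC_{14}$, which are Propositions~\ref{prop:11}, \ref{prop:15}
and~\ref{prop:14}.

\subsection{The modular curves}
From now on $N=\ell m$, where
\[
(N,\ell,m)=(11,11,1),\quad (14,7,2)\quad\text{or}\quad(15,5,3).
\]
We use the following classical facts \cite{cremona,ligozat,mazur}. The curves
$X_1(N)$ and $X_0(N)$ have genus $1$, and $X_1(N)(\Q)$ is a nonempty set of
cusps. For $d\mid N$, the Atkin--Lehner involution $w_d$ of $X_0(N)$ is given by
\[
w_d(E,C)=\bigl(E/C[d],\ (E[d]+C)/C[d]\bigr).
\]
The cusps of $X_0(N)$ are the distinct rational points $w_d(\infty)$, and
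$w_d(\infty)$ corresponds to the N\'eron $d$-gon.

We regard $X=X_0(N)$ as an elliptic curve over $\Q$ with origin $O=\infty$. The
newform of level $N$ has $w_m$-eigenvalue $+1$ \cite[Table 3]{cremona}. So $w_m$
fixes the invariant differential, and is therefore the translation by
$w_m(\infty)$. As $w_m^2=1$, the set of cusps
\[
H=\{O,\ w_m(\infty)\}
\]
is a subgroup of $X[2]$. It is trivial for $N=11$ and has order $2$ otherwise.
Finally, define a morphism over $\Q$ by
\[
\pi\colon X_1(N)\to X,\qquad (E,P)\mapsto w_N(E,\langle P\rangle).
\]

\begin{lemma}\label{lem:trace}
We have $\pi(X_1(N)(\Q))\subseteq H$, and $\pi(x)+\pi(x^\sigma)\in H$ for every
$x\in X_1(N)(K)$.
\end{lemma}

\begin{proof}
A cusp of $X_1(N)$ is a $d$-gon, with $d\mid N$, together with a point $P$ of
order $N$. If $\ell\nmid d$, then $mP$ is a primitive $\ell$th root of unity
$\zeta$ in the identity component $\mathbb G_m$. The cusp determines
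$\zeta+\zeta^{-1}$, which is irrational because $\ell\geq5$. Hence a rational
cusp has $d=N$ or $d=\ell$, and its image $w_Nw_d(\infty)$ lies in $H$.

Now choose $x_0\in X_1(N)(\Q)$. By Riemann--Roch, the rational divisor
$(x)+(x^\sigma)-(x_0)$ is linearly equivalent to a rational point $x_1$. Pushing
forward by $\pi$ gives $\pi(x)+\pi(x^\sigma)=\pi(x_0)+\pi(x_1)\in H$.
\end{proof}

\subsection{Tate curves}
Let $\mm=\{t\in\Qbar_2:|t|<1\}$. For nonzero $t\in\mm$, let $E_t$ be the Tate
curve with $E_t(\Qbar_2)=\Qbar_2^\times/t^\Z$.

\begin{tm}[Tate \cite{tate}]\label{tm:tate}
The group $\Hom(E_t,E_u)$ is isomorphic to $\{(a,b)\in\Z^2:t^a=u^b\}$. The pair
$(a,b)$ corresponds to the map $z\mapsto z^a$, which has degree $ab$.
\end{tm}

Define $\phi\colon\mm\to X(\Qbar_2)$ by $\phi(0)=O$ and $\phi(t)=(E_t,\mu_N)$
for $t\neq0$. Thus $\phi(t)$ is a cusp only when $t=0$. The following lemma is
well known.

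\begin{lemma}\label{lem:formal}
There is a formal group law $\cF$ over $\Z_2$ such that
$\phi(t)+\phi(u)=\phi(\cF(t,u))$ for all $t,u\in\mm$.
\end{lemma}

\begin{proof}
The Deligne--Rapoport model of $X$ over $\Z_2$ is smooth along the section
$\infty$, and the Tate curve with its subgroup $\mu_N$ identifies the completion
along this section with $\Spf\Z_2[[q]]$ \cite[VII.2]{DR}. It suffices to see
that this completion is the formal group of the N\'eron model of $X$. For odd
$N$ the model is smooth and proper, so it is the N\'eron model. For $N=14$ its
geometric special fibre consists of two lines crossing transversally at two
points \cite[VI.6.9]{DR}. The minimal resolution of these two points turns the
fibre into a polygon, which contains no exceptional curve. The result is
therefore the minimal regular model, whose smooth locus is the N\'eron model,
and nothing has changed near $\infty$.
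\end{proof}

\section{No quadratic $\Q$-curve has torsion $\cC_{11}$}

We begin with two results that hold for all three values of $N$. The first is
local and has nothing to do with $\Q$-curves.

\begin{lemma}\label{lem:local}
Let $[F:\Q_2]\leq2$, let $E/F$ be an elliptic curve, let $P\in E(F)$ have order
$N$, and put $C=\langle P\rangle$. Then $w_d(E,C)=\phi(t)$ for some
$d\in\{\ell,N\}$ and some nonzero $t\in\mm$. In particular,
$\phi(t)\in\pi(E,P)+H$.
\end{lemma}

\begin{proof}
We first show that $E$ has split multiplicative reduction. The residue field $k$
of $F$ is $\F_2$ or $\F_4$. The kernel of reduction is a pro-$2$ group, so its
index $r$ in $E(F)$ is divisible by the odd part of $N$, which is $11$, $7$ or
$15$. For additive reduction, $r$ is $\#k$ times an integer at most $4$. For
nonsplit multiplicative reduction, $r$ is $\#k+1$ times an integer at most $2$.
In both cases the odd part of $r$ is at most $5$, which is too small.

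For good reduction, the Hasse bound leaves only $N=14$, $k=\F_4$ and $r=7$. Then
$F/\Q_2$ is unramified, and the point $7P$ of order $2$ lies in the formal group
of $E$, with parameter $0\neq z\in2\OO_F$. The trace of Frobenius is $-2$, so
the reduction is supersingular, and the coefficient $a_1$ of a minimal equation
lies in $2\OO_F$. This gives the contradiction
\[
0=[2](z)=2z-a_1z^2+\cdots\equiv 2z\pmod{4z\OO_F}.
\]

Hence $E$ is $F$-isomorphic to a Tate curve $E_q$. Write $C\cap\mu_N=\mu_e$ and
$d=N/e$. The points of $C$ are $F$-rational and $\mu_\ell\not\subset F$, so
$e\in\{1,m\}$. Since $C[d]$ meets $\mu_d$ trivially, it is generated by an
element $t$ with $t^d=q$. Then $E/C[d]=E_t$, and the image of $E[d]+C$ in $E_t$
is $\mu_d\mu_e=\mu_N$. So $\phi(t)=w_d(E,C)=w_e(\pi(E,P))$, and $w_e$ is the
translation by an element of $H$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $E$ be a $\Q$-curve over a quadratic field $K$, and let $P\in E(K)$ have
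order $N$. Then $y=\pi(E,P)$ lies in $X[2]\setminus H$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:local} over $F=K\Q_2$ to $(E,P)$ and to
$(E^\sigma,P^\sigma)$. We obtain nonzero $t,u\in\mm$ with
\[
\phi(t)\in y+H,\qquad \phi(u)\in y^\sigma+H.
\]
Moreover, $E_t$ and $E_u$ have models $B$ and $B'$ over $K$, which are the
quotients of $E$ and $E^\sigma$ by subgroups of $\langle P\rangle$ and
$\langle P^\sigma\rangle$.

\medskip\noindent
{\sc Claim 1:} $\phi(t)+\phi(u)=O$ and $u/t\in1+\mm$.

By Lemmas~\ref{lem:trace} and~\ref{lem:formal}, the point
$\phi(\cF(t,u))=\phi(t)+\phi(u)$ lies in $H$. It is thus a cusp, so
$\cF(t,u)=0$. Like any formal group law over $\Z_2$, the series $\cF$ has the
form $S+T+ST\,g(S,T)$ with $g\in\Z_2[[S,T]]$. Therefore
\[
u/t=-\bigl(1+t\,g(t,u)\bigr)^{-1}\in-1+\mm=1+\mm.
\]

\medskip\noindent
{\sc Claim 2:} $u/t$ is a root of unity whose order $n$ is a power of $2$.

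Since $E$ is a $\Q$-curve, $E_t$ and $E_u$ are isogenous. By
Theorem~\ref{tm:tate}, $t^a=u^b$ for some $(a,b)\neq(0,0)$. Claim 1 gives
$|t|=|u|$, so $a=b$ and $u/t$ is a root of unity. The group $1+\mm$ contains no
nontrivial root of unity of odd order.

\medskip\noindent
{\sc Claim 3:} $u=t$.

Theorem~\ref{tm:tate} now shows that
$\Hom_{\Qbar}(B,B')=\Hom_{\Qbar_2}(E_t,E_u)$ is infinite cyclic, generated by
the isogeny $\psi$ of degree $n^2$ that corresponds to $(n,n)$. The kernel of
$\psi$ is cyclic, because $\psi$ is not divisible by any integer greater than
$1$. It is stable under $\Gal(\Qbar/K)$, because every conjugate of $\psi$ is
$\pm\psi$.

Suppose that $n>1$. Then $B$ has a Galois-stable cyclic subgroup $G$ of order
$4$. The curve $B/2G$ has two distinct stable subgroups of order $2$, namely
$G/2G$ and $B[2]/2G$, so all of its $2$-torsion is $K$-rational. Factor the
$K$-isogeny $E\to B\to B/2G$ as
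\[
E\longrightarrow A\longrightarrow B/2G,
\]
where the first map has $2$-power degree and the second has odd degree. The
first map gives $A(K)$ a point of order $11$, $7$ or $15$, and the second shows
that $A[2]\subseteq A(K)$. So $A(K)$ has at least $28$ torsion points,
contradicting Theorem~\ref{tm:kkm}. Hence $n=1$.

\medskip
Claims 1 and 3 give $2\phi(t)=O$. Since $y\in\phi(t)+H$ and $H\subseteq X[2]$,
we get $2y=O$. Finally, $y\notin H$ because $y$ is not a cusp.
\end{proof}

\begin{proposition}\label{prop:11}
No $\Q$-curve over a quadratic field has a point of order $11$.
\end{proposition}

\begin{proof}
The group $X_0(11)(\Q)$ has order $5$, so the $2$-division cubic of $X_0(11)$ is
irreducible over $\Q$. Hence $X_0(11)$ has no point of order $2$ over a
quadratic field, and the result follows from Proposition~\ref{prop:key}.
\end{proof}

\section{The number of $\Q$-curves with torsion $\cC_{14}$ and $\cC_{15}$}

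\begin{lemma}\label{lem:two}
Let $N=14$ or $15$. Up to $K$-isomorphism of $E$, there are at most two pairs
$(E,K)$ in which $E$ is a $\Q$-curve over a quadratic field $K$ with a point $P$
of order $N$.
\end{lemma}

\begin{proof}
The set $X[2]\setminus H$ has two elements. By Proposition~\ref{prop:key}, it is
enough to show that $\pi(E,P)$ determines $K$ and $E/K$. If $(E',P')$ over $K'$
has the same image, then $(E',P')$ and $(E,aP)$ define the same point of
$Y_1(N)$ for some $a\in(\Z/N\Z)^\times$. This point is not rational, so its
field of definition is equal to both $K$ and $K'$. As $Y_1(N)$ is a fine moduli
space, $E'$ is isomorphic to $E$ over $K$.
\end{proof}

\begin{proposition}\label{prop:15}
The $\Q$-curves over quadratic fields with torsion $\cC_{15}$ are \textup{50b1}
over $\Q(\sqrt5)$ and \textup{50b2} over $\Q(\sqrt{-15})$.
\end{proposition}

\begin{proof}
These two curves have torsion $\cC_{15}$ by Theorem~\ref{tm:bc}, and
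Lemma~\ref{lem:two} leaves room for no others.
\end{proof}

\begin{proposition}\label{prop:14}
Up to conjugation, exactly one $\Q$-curve over a quadratic field has torsion
$\cC_{14}$. It is defined over $\Q(\sqrt{-7})$.
\end{proposition}

\begin{proof}
The curve $X_1(14)$ has the equation $V^2=U(U^2-11U+32)$ \cite[Section 3]{exc}.
Its $2$-torsion thus consists of two rational points and two conjugate points
$x,x^\sigma$ over $K=\Q(\sqrt{-7})$. The map $\pi$ has degree $3$, so by
Lemma~\ref{lem:trace} it is a $3$-isogeny followed by the translation by an
element of $H$. It therefore maps $X_1(14)[2]$ bijectively onto $X[2]$, and it
maps the two rational points onto $H$.

It follows that $y=\pi(x)$ and $y^\sigma$ are the two elements of
$X[2]\setminus H$. They are not rational, so they are not cusps, and $x$
corresponds to an elliptic curve $E/K$ with a point of order $14$. They differ
by $w_2(\infty)$, so $y^\sigma=w_2(y)$ and $E$ is a $\Q$-curve. By
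Theorem~\ref{tm:kkm} its torsion group is exactly $\cC_{14}$. The curves $E$ and
$E^\sigma$ account for both points of $X[2]\setminus H$, so the proof of
Lemma~\ref{lem:two} shows that there are no others.
\end{proof}

This completes the proof of Theorem~\ref{maintm}.

\begin{remark}
Sairaiji and Yamauchi \cite[p.~467]{ST} assert the uniqueness of this curve
among central $\Q$-curves of degree dividing $14$. As noted in \cite{LN}, they
do not prove it. Proposition~\ref{prop:14} establishes uniqueness with no
restriction on the degree.
\end{remark}

\begin{remark}
In \cite[Appendix A]{LN}, the point of order $2$ in the $2$-adic formal group of
$X_0(15)$ obstructs the formal immersion argument. The authors consider using
$X_1(15)$ to get around it, but turn to Runge's method instead.
Lemma~\ref{lem:trace} is a way of carrying out their suggestion: it prevents
$\phi(t)+\phi(u)$ from being that point.
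\end{remark}

\end{document}
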